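\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the Tight Bounds on the Asymptotic
Descriptive Complexity of Subgraph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be a connected graph with $\ell$ vertices. Verbitsky and Zhukovskii
proved that a first-order sentence detecting a copy of $F$ in all large
connected graphs needs more than $\frac23\,\ell-2$ variables, and that
quantifier depth $\frac23\,\ell+1$ is enough for infinitely many $F$.
We give a short self-contained proof of both bounds. The definability theorem
on which the original proof depends is replaced by a simple induction, which
also improves the upper bound to $\frac23\,\ell$.
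\end{abstract}

\section{Introduction}\label{s:intro}

Our sentences are first-order statements about graphs, built from the adjacency
relation $\sim$ and equality. Fix a connected pattern graph $F$ with $\ell$
vertices. One can say that a graph contains a copy of $F$, not necessarily
induced, by using one existential quantifier for each vertex of $F$. Fewer
variables will not do, as they cannot tell $K_\ell$ from $K_{\ell-1}$.
A saving becomes possible if the sentence has to be correct only on
\emph{sufficiently large connected} graphs. Write $D'(F)$ for the least
quantifier depth and $W'(F)$ for the least number of variables of such a
sentence.

These parameters were studied by Verbitsky and Zhukovskii \cite{VZ1,VZ2}.
The main theorem of \cite{VZ2} states that
\begin{align}
D'(F)&\le\tfrac23\,\ell+1\quad\text{for infinitely many connected }F,\label{eq:D}\\
W'(F)&>\tfrac23\,\ell-2\quad\text{for all connected }F.\label{eq:W}
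\end{align}
Related work treats induced subgraphs \cite{VZ3}, ordered graphs \cite{GMZ},
and highly connected graphs \cite{VDZN}, but we know of no other proof of this
theorem. Here we give a simpler one. From logic it needs only the textbook
facts about the Ehrenfeucht--Fra\"{\i}ss\'e game, and it yields \eqref{eq:D}
without the additive~1.

\paragraph{\it The upper bound.}
The patterns used in \cite{VZ2} are \emph{sparklers}, that is, stars with a
tail. Spoiler pebbles the center $x$ of a sparkler, Duplicator answers with a
vertex $y$ in a sparkler-free graph, and the game moves to the neighborhoods of
$x$ and $y$. We keep this opening. The original proof then invokes a theorem of
Pikhurko, Veith, and Verbitsky \cite{PVV}: an $n$-vertex graph can be
distinguished from every non-isomorphic graph with quantifier depth about
$n/2$, unless more than half of its vertices are pairwise twins. Applying it
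takes a case analysis on twin classes and on the shape of the sparkler, and an
auxiliary forbidden subgraph, the broken fan.

We exploit the fact that the two neighborhoods differ already in their
\emph{size}. If a pebbled vertex splits each of them into neighbors and
non-neighbors, then one of the two pairs of parts again differs in size.
Spoiler can therefore repeat a single move: he splits at a vertex of a largest
clique or independent set. The resulting Lemma~\ref{lem:count} replaces the
theorem of \cite{PVV}, and the case analysis and the broken fan disappear
with it.

\paragraph{\it The lower bound.}
Our host graphs are those of \cite{VZ1,VZ2}, one of them slightly modified.
What changes is the way they are used. In \cite{VZ2}, the hosts are tuned to
three extremal parameters of $F$, and each parameter gets its own lower bound.
We tune the hosts to the number of variables $k=W'(F)$ and need none of these
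parameters. The pattern has to fit into a clique $K_{k+1}$ with any large tree
attached. If \eqref{eq:W} fails, three choices of the tree exhibit three parts
of $F$ that are too large to be disjoint, and their overlap makes $F$ a
sparkler. For sparklers, one count in a bipartite host completes the proof.

\paragraph{Organization of the paper.}
We collect the tools in Section~\ref{s:prel} and apply them to sparklers in
Section~\ref{s:sparklers}. The main theorem follows in Section~\ref{s:general},
and Section~\ref{s:concl} points out what is left open.

\section{Preliminaries}\label{s:prel}

\subsection{Basic definitions}

Graphs are finite, simple, and non-empty. A graph $G$ has vertex set $V(G)$,
and $v(G)=|V(G)|$. We say that $G$ \emph{contains} $F$ if some subgraph of $G$,
called a \emph{copy} of $F$, is isomorphic to $F$. The \emph{length} of a path
is the number of its edges, and $C_n$ is the cycle with $n$ vertices.
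A \emph{pendant} vertex is one of degree~1. A set of vertices is
\emph{homogeneous} if it is a clique or an independent set. Two vertices are
\emph{twins} if exchanging them, and fixing all others, is an automorphism.

A sentence \emph{detects} $F$ if, among the connected graphs with sufficiently
many vertices, it holds exactly on those containing $F$. Thus $D'(F)$ and
$W'(F)$ are the least quantifier depth and the least number of distinct
variables of a sentence detecting $F$. Every sentence has a variable, and one
of depth $r$ can be written with $r$ variables, so
$1\le W'(F)\le D'(F)\le v(F)$.

\subsection{Our toolkit}

In the \emph{$k$-pebble Ehrenfeucht--Fra\"{\i}ss\'e game} on graphs $G$ and $H$
there are $k$ pairs of pebbles. A round consists of Spoiler placing, or moving,
a pebble onto a vertex of either graph, and Duplicator placing its mate in the
other graph. Spoiler wins as soon as the pebbled pairs fail to form a partial
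isomorphism. When we say that he \emph{wins in $r$ rounds}, we allow him $r$
pairs of pebbles.

Spoiler can force a win within $r$ rounds of the $k$-pebble game if and only if
$G$ and $H$ disagree on a sentence with at most $k$ variables and quantifier
depth at most $r$ \cite[Theorem~6.10]{Imm}. Also, up to equivalence there are
only finitely many sentences of depth at most $r$. Consequently,
\begin{itemize}
\item[$(*)$]
$D'(F)\le r$ if Spoiler wins in $r$ rounds on all sufficiently large connected
graphs $G$ and $H$ such that $G$ contains $F$ and $H$ does not.
\end{itemize}
Indeed, let $\Phi_{G,H}$ have depth at most $r$ and be true on $G$ and false on
$H$. Then $\bigvee_G\bigwedge_H\Phi_{G,H}$ reduces to a finite sentence, which
detects~$F$.

We need one strategy for each player. Duplicator's strategy is the standard one
for twins, used also in~\cite{VZ2}.

\begin{lemma}\label{lem:twins}
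Let $k=W'(F)$. Suppose that a connected graph $G$ contains $F$ and has a set
$T$ of at least $k$ pairwise twins. Obtain $H$ from $G$ by deleting all but $k$
vertices of $T$. If $H$ is connected and sufficiently large in terms of $F$,
then $H$ contains~$F$.
\end{lemma}

\begin{proof}
In the $k$-pebble game on $G$ and $H$, Duplicator answers a vertex outside $T$
with the same vertex, and a vertex in $T$ with a vertex in $T$, respecting
equalities. This is possible because each graph has at least $k$ vertices
of $T$. She never loses, because every permutation of $T$ is an automorphism of
$G$. So a $k$-variable sentence detecting $F$, being true on $G$, is true
on~$H$.
\end{proof}

Spoiler's strategy is the new ingredient. It is based on splitting a graph into
the neighbors and the non-neighbors of a vertex, a step familiar from the
Erd\H{o}s--Szekeres proof of Ramsey's theorem~\cite{ES}.

\begin{lemma}\label{lem:count}
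Let $A$ and $B$ be graphs with $v(A)<v(B)$, and let $d$ be a positive integer.
If $v(A)<2d$ and every homogeneous set in $A$ has at most $d$ vertices, then
Spoiler wins on $A$ and $B$ in $d+1$ rounds.
\end{lemma}

\begin{proof}
We use induction on $d$. Let $T$ be a largest homogeneous set in $A$.
If $T=V(A)$, which is always so for $d=1$, Spoiler wins by pebbling
$v(A)+1\le d+1$ distinct vertices of $B$.

Otherwise $|T|\ge2$. Complementing both graphs does not affect the game, so we
may assume that $T$ is independent. By maximality, some $u\in T$ has a
neighbor. Let $A_1$ and $A_0$ be the subgraphs of $A-u$ induced by the
neighbors and the non-neighbors of $u$, respectively. Both are non-empty, so
each has at most $v(A)-2<2(d-1)$ vertices.

Suppose that some $A_i$ has a homogeneous set $T'$ of size $d$. Then $|T|=d$
too. As $v(A)<2d$, the set $T'$ meets $T$, and so $i=0$. Now $T\cup T'$ misses
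$A_1$ and has at most $2d-2$ vertices, whence $|T\cap T'|\ge2$. Thus $T'$ is
independent. But then $T'\cup\{u\}$ is an independent set of size $d+1$, which
is impossible.

Spoiler pebbles $u$. Duplicator's answer splits the rest of $B$ in the same way
into $B_1$ and $B_0$, and $v(A_i)<v(B_i)$ for some $i$. From now on Spoiler
plays in $A_i$ and $B_i$, and Duplicator must do the same. By induction, he
wins in $d$ more rounds.
\end{proof}

\subsection{Useful graphs and a first bound}

Let $q\ge3$ and $p\ge2$. Following \cite{VZ2}, the \emph{sparkler} $S_{q,p}$
consists of a path $xx_1\ldots x_p$ and $q-1$ further vertices adjacent only to
$x$. We call $x$ the \emph{center}, $x_1\ldots x_p$ the \emph{tail}, and the
further vertices the \emph{leaves}. There are $q+p$ vertices in total, and the
center has degree~$q$.

Given a connected pattern $F$ with $\ell$ vertices, set $k=W'(F)$. For
$h,n\ge0$, the host graph $H_{h,n}$ consists of a clique $K$ with $k+1$
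vertices, a path $w_0w_1\ldots w_h$ meeting $K$ exactly in $w_0$, and $n$
further vertices adjacent only to~$w_h$.

\begin{lemma}\label{lem:host}
If $h+n$ is sufficiently large, then $H_{h,n}$ contains $F$. In particular,
$F$ has at least $\ell-k-1$ pendant vertices with a common neighbor.
\end{lemma}

\begin{proof}
If $K$ is enlarged to a clique with $\ell+1$ vertices, the graph contains $F$.
Apply Lemma~\ref{lem:twins} to the vertices of this clique other than $w_0$.
For the second claim, note that a copy of $F$ in $H_{0,n}$ has at least
$\ell-k-1$ vertices outside $K$, and each of them has $w_0$ as its only
neighbor.
\end{proof}

\section{Bounds for sparkler graphs}\label{s:sparklers}

The next statement is Theorem~3.1 of \cite{VZ2}, except that its second part
has $p+1$ in place of~$p+2$.

\begin{theorem}\label{thm:sparkler}
For all $q\ge3$ and $p\ge2$,
\begin{enumerate}[label=\normalfont\bfseries\arabic*.]
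\item $W'(S_{q,p})\ge\max\left(p,\ q+\lfloor p/2\rfloor-2\right)$;
\item $D'(S_{q,p})\le\max\left(p+1,\ q+\lfloor p/2\rfloor\right)$.
\end{enumerate}
\end{theorem}

Throughout the proof, $F=S_{q,p}$, $\ell=q+p$, and $a=\lfloor p/2\rfloor$.

\subsection{The lower bound}

Let $k=W'(F)$. Lemma~\ref{lem:host} gives $\ell-k-1\le q-1$, that is, $k\ge p$.
We have to show also that $k\ge q+a-2$. For $a=1$ this holds because $F$ fits
into a graph $H_{h,0}$, whose maximum degree is $k+1$. So let $a\ge2$.

Take a complete bipartite graph with sides $X$ and $Y$, where $|X|=a$. At one
vertex $w\in X$ attach a large number of paths of length~3, called \emph{legs},
that are disjoint apart from $w$. If $|Y|=\ell$, this graph contains $F$: put
the center in $X\setminus\{w\}$, go through all of $X$ so as to reach $w$ after
$2a-2$ edges, finish the tail with two or three edges of a leg, and take unused
vertices of $Y$ as leaves. By Lemma~\ref{lem:twins}, the graph with $|Y|=k$
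also has a copy of $F$. Let $x$ be its center and $x_1\ldots x_p$ its tail.

A path starting at $w$ stays in one leg or in $X\cup Y$, so its length is at
most $\max(3,2a-1)<p$. Hence $x\ne w$. Having degree at least~3, the vertex $x$
lies in one of the sides, and all $q-1$ leaves lie in the opposite side. The
tail can leave $X\cup Y$ only in its last three vertices, so the opposite side
also contains $x_1,x_3,\ldots,x_{2a-3}$. This makes $q+a-2>a$ vertices. The
side in question must therefore be $Y$, and $k\ge q+a-2$.

\subsection{The upper bound}

We need one property of graphs without $F$. It was observed in \cite{VZ2}, and
we derive it directly from the well-known fact that a large connected graph has
large maximum degree or large diameter.

\begin{lemma}\label{lem:cycle}
Let $H$ be a connected graph with $v(H)\ge\ell^p$ that has a vertex $y$ of
degree at least $q$. If $H$ contains $C_{p+1}$, then it contains~$F$.
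\end{lemma}

\begin{proof}
Suppose that some vertex $z$ has degree at least $\ell$. Going from $z$ to the
cycle by a shortest route and then around the cycle, we find a path of length
$p$ starting at $z$. At least $\ell-p=q$ neighbors of $z$ are off this path, so
$z$ is the center of a copy of $F$.

If there is no such $z$, at most $1+\ell+\dots+\ell^{p-1}<\ell^p$ vertices are
within distance $p-1$ of $y$. Hence some vertex is at distance $p$ from $y$.
A shortest path to it uses just one neighbor of $y$, so $y$ is the center of a
copy of~$F$.
\end{proof}

Set $d=\max(p-1,\,q+a-2)$, and note that $p,q\le d+1$. Let $G$ have a copy of
$F$ with center $x$ and tail $x_1\ldots x_p$. Let $H$ be a connected graph with
$v(H)\ge\ell^p$ that does not contain $F$. By $(*)$, it suffices to show that
Spoiler wins on $G$ and $H$ in $d+2$ rounds.

He pebbles $x$, and Duplicator answers with a vertex $y$. There remain $d+1$
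rounds. If $\deg y<q$, Spoiler wins by pebbling $q$ neighbors of $x$. By
Lemma~\ref{lem:cycle}, we may thus assume that $H$ contains no $C_{p+1}$.
We may also assume that $H$ has a path $yy_1\ldots y_p$ such that
\[
y\sim y_i\iff x\sim x_i\qquad(1\le i\le p),
\]
since otherwise Spoiler wins by pebbling $x_1,\ldots,x_p$. Fix such a path; it
serves only for the analysis and is not pebbled.

Let $A$ and $B$ be the graphs induced by the neighbors of $y$ in $H$ and of $x$
in $G$, respectively. As $H$ does not contain $F$, the vertex $y$ has at most
$q-2$ neighbors off its path, whereas $x$ has at least $q-1$ neighbors off the
tail. Therefore $v(A)<v(B)$.

Since $H$ contains no $C_{p+1}$, every clique in $A$ has at most $p-1\le d$
vertices, and $y\not\sim y_p$. Thus $V(A)$ is covered by the path
$y_1\ldots y_{p-1}$ and at most $q-2$ other vertices. It follows that
\[
v(A)\le(p-1)+(q-2)<2d
\]
and that an independent set in $A$ has at most
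$\lceil(p-1)/2\rceil+q-2=a+q-2\le d$ vertices. Spoiler now plays in $A$ and
$B$, where Duplicator has to follow him. By Lemma~\ref{lem:count}, he wins in
the remaining $d+1$ rounds. This proves Theorem~\ref{thm:sparkler}.

\section{General bounds}\label{s:general}

We can now deduce \eqref{eq:D}, in a sharper form, and~\eqref{eq:W}.

\begin{theorem}\label{thm:main}
\mbox{}
\begin{enumerate}[label=\normalfont\bfseries\arabic*.]
\item There are infinitely many connected graphs $F$ with
$D'(F)\le\frac23\,v(F)$.
\item Every connected graph $F$ satisfies $W'(F)>\frac23\,v(F)-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{1.}
For $t\ge2$, the sparkler $S_{t+1,2t-1}$ has $3t$ vertices, and
$D'(S_{t+1,2t-1})\le2t$ by Theorem~\ref{thm:sparkler}.

\medskip

\textbf{2.}
Let $\ell=v(F)$ and $k=W'(F)$, and suppose that $3k\le2\ell-6$. Then the number
$m=\ell-k-1$ satisfies
\[
3m\ge\ell+3.
\]
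As $k\ge1$, we have $\ell\ge5$ and $m\ge3$. Every copy of $F$ in a host
$H_{h,n}$ has at least $m$ vertices outside the clique $K$. We apply
Lemma~\ref{lem:host} three times.

\smallskip

\textit{The host $H_{0,n}$ with $n$ large.}
As stated in the lemma, $F$ has a set $L$ of $m$ pendant vertices with a common
neighbor~$c$.

\smallskip

\textit{The host $H_{h,0}$ with $h$ large.}
Since $\deg c\ge3$, a copy of $F$ has $c$ in $K$. Being connected, the copy
consists of a part inside $K$ and a path $w_0w_1\ldots w_j$ with $j\ge m$.
Let $P$ be the path in $F$ corresponding to $w_1\ldots w_j$. One end of $P$ is
pendant in $F$, and all its other vertices have degree~2. The pendant end is
not adjacent to $c$, so $P$ is disjoint from~$L$.

\smallskip

\textit{The host $H_{h,n}$ with $h=m-2$ and $n$ large.}
Identify $F$ with its copy in this host. It uses at least $m-h=2$ of the $n$
pendant vertices at $w_h$. It also meets $K$: we have just seen that $F$ has a
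path with $m+1$ vertices, while a path avoiding $K$ has at most
$\max(h+1,3)\le m$. Therefore $F$ includes the whole path $w_0w_1\ldots w_h$.
In $F$, the vertices $w_1,\ldots,w_{h-1}$ have degree~2 and $w_h$ has degree at
least~3. So the set $Q=\{w_1,\ldots,w_h\}$ is disjoint from~$L$.

\smallskip

Now $|L|+v(P)+|Q|\ge3m-2>\ell$, so $P$ passes through some $w_i\in Q$. Follow
$P$ from $w_i$ to its pendant end. Since $P$ avoids $w_h$, we have $i<h$ and
must move in the direction of $w_{i-1}$. Thus the path $w_hw_{h-1}\ldots$
continues through vertices of degree~2 until it stops at a pendant vertex. All
other neighbors of $w_h$ are pendant. As $F$ is connected, it is a sparkler
$S_{q,p}$ with center $w_h$, where $q\ge3$ and $p\ge2$. But then
Theorem~\ref{thm:sparkler} gives
\[
3k\ge p+2\left(q+\lfloor p/2\rfloor-2\right)\ge2\ell-5,
\]
contrary to our assumption.
\end{proof}

\section{Further questions}\label{s:concl}

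Let $t\ge2$. By Theorem~\ref{thm:main}, the minimum of $W'(F)$ over connected
patterns with $3t$ vertices is $2t-1$ or $2t$, and the same holds for $D'(F)$.
Which values are attained? In particular, can $S_{t+1,2t-1}$ be detected with
$2t-1$ variables?

Verbitsky and Zhukovskii \cite{VZ2} ask whether $D'(F)-W'(F)$ is bounded by an
absolute constant. Theorem~\ref{thm:sparkler} bounds this difference by~1 for
sparklers with $p\ge2q-3$, but our argument does not address the general case.

\begin{thebibliography}{9}

\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Math.} 2:463--470, 1935.

\bibitem{GMZ}
O.~Grigoryan, M.~Makarov, and M.~Zhukovskii.
First-order definitions of subgraph isomorphism through the adjacency and order
relations.
\emph{Mosc. J. Comb. Number Theory} 9(3):293--302, 2020.

\bibitem{Imm}
N.~Immerman.
\emph{Descriptive Complexity}. Springer, 1999.

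\bibitem{PVV}
O.~Pikhurko, H.~Veith, and O.~Verbitsky.
The first order definability of graphs: upper bounds for quantifier depth.
\emph{Discrete Appl. Math.} 154(17):2511--2529, 2006. arXiv:math/0311041.

\bibitem{VZ1}
O.~Verbitsky and M.~Zhukovskii.
The descriptive complexity of Subgraph Isomorphism without numerics.
arXiv:1607.08067, 2016.

\bibitem{VZ2}
O.~Verbitsky and M.~Zhukovskii.
Tight bounds on the asymptotic descriptive complexity of Subgraph Isomorphism.
\emph{ACM Trans. Comput. Logic} 20(2), 2019. arXiv:1802.02143.

\bibitem{VZ3}
O.~Verbitsky and M.~Zhukovskii.
On the first-order complexity of Induced Subgraph Isomorphism.
\emph{Log. Methods Comput. Sci.} 15(1):25:1--25:24, 2019.

\bibitem{VDZN}
V.~A. Voronov, E.~A. Dergachev, M.~E. Zhukovskii, and A.~M. Neopryatnaya.
First-order complexity of subgraph isomorphism via Kneser graphs.
\emph{Math. Notes} 109(1):29--37, 2021.

\end{thebibliography}

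\end{document}
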